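# The perimeter correction to the nodal length of random waves on surfaces with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Berry's logarithmic perimeter correction to the mean nodal length of Gaussian superpositions of Dirichlet or Neumann eigenfunctions, on every compact surface with smooth boundary. We also prove its counterpart for nodal points. When the width of the spectral window is at least the square root of the frequency, the correction to the length dominates the fluctuations and is visible in a single sample.

## 1. Introduction and main results

### 1.1. Nodal lines of random waves in presence of boundary

Let $M$ be a compact smooth Riemannian surface with non-empty smooth boundary, of area $|M|$ and perimeter $|\partial M|$. Let $\{\phi_j\}$ be a real orthonormal basis of solutions of
$$\Delta\phi_j+\lambda_j^2\phi_j=0$$
under the Dirichlet or the Neumann condition. We set $\varepsilon=-1$ in the first case and $\varepsilon=1$ in the second.

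A *window* is an even function $w\ge0$ of bounded variation, with $\int w=1$ and $\int|s|^n|dw(s)|<\infty$ for all $n$. We write $\hat w(t)=\int w(s)e^{-ist}ds$. The random wave of frequency $\lambda$ and width $\eta$ is
$$f_\lambda=\sqrt{\frac{2\pi}{\lambda}}\sum_j W(\lambda_j)^{1/2}\xi_j\phi_j,\qquad W(\mu)=\frac1\eta\, w\Big(\frac{\mu-\lambda}{\eta}\Big),$$
where the $\xi_j$ are independent standard Gaussians. We study the length $\mathcal L$ of the zero set of $f_\lambda$ in the interior of $M$. We also study the number $\mathcal N$ of interior *nodal points*, the common zeros of two independent copies of $f_\lambda$.

On closed surfaces, the leading term of $\mathbb E[\mathcal L]$ was found by Zelditch [20]. To model a boundary, Berry [3] introduced the Gaussian field on the upper half-plane with covariance
$$J_0(|z-z'|)+\varepsilon J_0(|z-\bar z'|),\tag{1.1}$$
where $\bar z'$ is the mirror image of $z'$. Its nodal density at height $Y$ has a non-oscillating relative correction $-1/(32\pi Y)$, for both boundary conditions. This is not integrable at infinity, which led him to predict a *nodal deficiency* in billiards:
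$$\mathbb E[\mathcal L]=\frac{|M|}{2\sqrt2}\lambda-\frac{|\partial M|}{64\sqrt2\,\pi}\log\lambda+\cdots.\tag{1.2}$$
He also predicted a surplus of nodal points of order $\lambda\log\lambda$, and fluctuations of $\mathcal L$ of order $\sqrt{\log\lambda}$.

Cammarota, Marinucci and Wigman [5] proved (1.2) for random Dirichlet spherical harmonics on the hemisphere. For random eigenfunctions on the square, Cammarota, Klurman and Wigman [4] found a different, arithmetic correction. In both cases the method of images gives the covariance exactly. Curved boundaries were studied within Berry's model by Wheeler [19], and Toth and Wigman [18] counted the nodal lines reaching the boundary of a general domain. To our knowledge, the hemisphere is the only compact surface on which (1.2) has been proved. Here we prove it on every $M$.

### 1.2. Statement of the main results

Fix $w$ and $\kappa<1$, and let $1\le\eta\le\lambda^\kappa$. We call the ensemble *admissible* in each of the following cases.

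1. $\hat w$ is supported in $[-1,1]$, and $\eta\ge\eta_0$, a constant depending only on $M$.
2. $\hat w$ and each of its derivatives are $O(e^{-c\sqrt{|t|}})$, and $\eta\ge(\log\lambda)^3$. The Gaussian and the bump $Ce^{-1/(1-s^2)}\mathbf 1_{|s|<1}$ are examples.
3. $w$ is arbitrary, for instance the sharp window $\frac12\mathbf 1_{[-1,1]}$, and $\eta\ge\sqrt\lambda$.

The effective frequency $\Lambda$ is defined by
$$\Lambda^2=\frac1\lambda\int_{\mathbb R}\mu^3W(\mu)\,d\mu=\lambda^2+3\eta^2\int s^2w(s)\,ds .$$

**Theorem 1.1.** *For an admissible ensemble and either boundary condition, as $\lambda\to\infty$,*
$$\mathbb E[\mathcal L]=\frac{|M|}{2\sqrt2}\Lambda-\frac{|\partial M|}{64\sqrt2\,\pi}\log\frac\lambda\eta+O(1),$$
$$\mathbb E[\mathcal N]=\frac{|M|}{4\pi}\Lambda^2+\frac{|\partial M|}{16\pi^2}\,\lambda\log\frac\lambda\eta+O(\lambda).$$
*The implied constants depend only on $M$, $w$ and $\kappa$.*

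For monochromatic waves, that is, case 1 with $\eta$ fixed, this is (1.2) with a bounded remainder.

**Theorem 1.2.** *For an admissible ensemble, $\operatorname{Var}(\mathcal L)=O(\log\lambda+\lambda/\eta^2)$. In particular, in case 3,*
$$\frac{\mathcal L-|M|\Lambda/(2\sqrt2)}{\log(\lambda/\eta)}\longrightarrow-\frac{|\partial M|}{64\sqrt2\,\pi}\qquad\text{in }L^2 .$$

We follow the scheme by which Cammarota and Wigman [6] found the variance of the number of critical points of random spherical harmonics. One discards a degenerate region a few wavelengths wide. Elsewhere one expands the Kac–Rice density in the small oscillating entries of a covariance matrix. The apparently dominant term cancels, and the non-oscillating part of a higher term produces a logarithm.

In [6] the entries are explicit in terms of Legendre polynomials. Here they depend on the wave group over times of order one, during which a ray may reflect arbitrarily often. We therefore obtain the cancellation from Green's identity, as is done for the second Wiener chaos in [14]. We control the glancing rays by a uniform escape estimate.

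### 1.3. Nodal deficiency and quantum billiards

We assume nothing about convexity or the billiard flow. The theorems apply equally to the disc and to the chaotic Sinai billiards formed by a flat torus with smooth convex scatterers.

Berry intended his model to describe individual chaotic eigenfunctions. Like [4, 5], we treat random superpositions only. We do not treat corners, or sharp windows narrower than $\sqrt\lambda$.

## 2. On the approximate Kac–Rice formula

Write $f=f_\lambda$ and $y=\operatorname{dist}(x,\partial M)$. Choose an orthonormal frame $\partial_1,\partial_2$ at each point, with $\partial_2=\nabla y$ in a collar of the boundary. Let $\Sigma(x)=(\Sigma_{ij})_{0\le i,j\le2}$ be the covariance matrix of
$$Z(x)=(f,\ \Lambda^{-1}\partial_1f,\ \Lambda^{-1}\partial_2f)^T .$$
Define the $2\times2$ matrix $S$ and the functions $F,F^*$ by
$$S_{ij}=2\,\frac{\Sigma_{00}\Sigma_{ij}-\Sigma_{0i}\Sigma_{0j}}{\Sigma_{00}^2},\qquad F(\Sigma)=\frac1{2\pi}\int_{|\omega|=1}\sqrt{\omega^TS\omega}\,d\omega,\qquad F^*(\Sigma)=\sqrt{\det S}.$$

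The Kac–Rice formula ([1], [2, Chapter 6]) applies to a smooth Gaussian field with non-degenerate one-point law. It expresses the mean density of zeros as the probability density at zero times the conditional expectation of the Jacobian. For a set $D$ on which $\Sigma_{00}>0$, it gives
$$\mathbb E[\mathcal L(D)]=\frac{\Lambda}{2\sqrt2}\int_DF(\Sigma(x))\,dx,\qquad \mathbb E[\mathcal N(D)]=\frac{\Lambda^2}{4\pi}\int_DF^*(\Sigma(x))\,dx.\tag{2.1}$$
We use (2.1) on $M_0=\{y\ge C_0/\lambda\}$, where $C_0$ is a large constant.

**Proposition 2.1.** *For every fixed $C_0$,*
$$\|\mathcal L-\mathcal L(M_0)\|_{L^2}=O(1),\qquad \mathbb E[\mathcal N-\mathcal N(M_0)]=O(\lambda).$$

The complement of $M_0$ is a union of $O(\lambda)$ sets of diameter $O(1/\lambda)$. The proposition therefore follows from the next lemma, proved in Section 4.

**Lemma 2.2.** *Uniformly over Borel sets $D\subset M$ of diameter $O(1/\lambda)$, we have $\|\mathcal L(D)\|_{L^2}=O(1/\lambda)$ and $\mathbb E[\mathcal N(D)]=O(1)$.*

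## 3. Proof of Theorem 1.1

The three lemmas stated in this section are proved in Section 4.

### 3.1. The covariance matrix in the boundary frame

Put $\Sigma_0=\operatorname{diag}(1,\frac12,\frac12)$, $X=\Sigma-\Sigma_0$ and $\mathbf v=(1,0,i)^T$.

**Lemma 3.1.** *There are $T>0$ and a real function $b(x)=1+O(y)$, vanishing for $y\ge T$, such that for $\lambda y\ge2$,*
$$X(x)=\operatorname{Re}\big(\zeta(x)\,\mathbf v\mathbf v^T\big)+O\big((\lambda y)^{-3/2}+\lambda^{-1/2}\big),$$
*where*
$$\zeta(x)=\varepsilon\, b(x)\,\frac{\hat w(2\eta y)}{\sqrt{\pi\lambda y}}\,e^{i(2\lambda y-\pi/4)} .$$

In particular $X=O((\lambda y)^{-1/2})$. We take $C_0$ so large that, on $M_0$, the matrix $\Sigma$ stays in a small neighbourhood of $\Sigma_0$. Both $F$ and $F^*$ are smooth there.

### 3.2. Taylor expansion of the zero density

If $S$ has eigenvalues $1+s_1$ and $1+s_2$, then, up to cubic terms,
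$$F=1+\frac{s_1+s_2}4-\frac{(s_1+s_2)^2+2(s_1^2+s_2^2)}{64},\qquad F^*=1+\frac{s_1+s_2}2-\frac{(s_1-s_2)^2}8.\tag{3.1}$$
To first order, $s_1+s_2=2\,\mathsf l(X)$, where $\mathsf l(X)=X_{11}+X_{22}-X_{00}$. Hence there are quadratic forms $Q,Q^*$ such that
$$F=1+\tfrac12\mathsf l(X)+Q(X)+O(|X|^3),\qquad F^*=1+\mathsf l(X)+Q^*(X)+O(|X|^3).$$

In the quadratic terms we replace $X$ by $X^0=\operatorname{Re}(\zeta\mathbf v\mathbf v^T)$. By Lemma 3.1, the resulting error and the cubic remainder are
$$O\big((\lambda y)^{-3/2}+\lambda^{-1}y^{-1/2}\big),$$
whose integral over $M_0$ is $O(1/\lambda)$. Therefore
$$\int_{M_0}F=|M|+\frac12\int_{M_0}\mathsf l(X)+\int_{M_0}Q(X^0)+O(1/\lambda).\tag{3.2}$$
The same holds for $F^*$, with $\mathsf l$ and $Q^*$ in place of $\frac12\mathsf l$ and $Q$.

### 3.3. Asymptotics for the terms of the expansion

Lemma 3.1 only bounds the linear term by $O(\lambda^{-1/2})$, which would swamp the logarithm. That term in fact cancels.

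**Lemma 3.2.** $\displaystyle\int_{M_0}\mathsf l(X)\,dx=O(1/\lambda)$.

The quadratic term is a combination of a non-oscillating and an oscillating integral.

**Lemma 3.3.** *We have*
$$\int_{M_0}|\zeta|^2dx=\frac{|\partial M|}{\pi\lambda}\log\frac\lambda\eta+O(1/\lambda),\qquad\int_{M_0}\zeta^2dx=O(1/\lambda).$$

### 3.4. Evaluation of the constants

Write $\zeta=u-iv$. Then
$$\Sigma_0+X^0=\begin{pmatrix}1+u&0&v\\0&\frac12&0\\v&0&\frac12-u\end{pmatrix},\qquad S=\operatorname{diag}\Big(\frac1{1+u},\ \frac{1-2u}{1+u}-\frac{2v^2}{(1+u)^2}\Big).$$
Up to cubic terms, $s_1=-u+u^2$ and $s_2=-3u+3u^2-2v^2$. Substituting in (3.1), we find
$$Q(X^0)=\tfrac7{16}u^2-\tfrac12v^2=-\tfrac1{32}|\zeta|^2+\tfrac{15}{32}\operatorname{Re}\zeta^2,$$
$$Q^*(X^0)=\tfrac32u^2-v^2=\tfrac14|\zeta|^2+\tfrac54\operatorname{Re}\zeta^2 .$$
Together with (3.2) and Lemmas 3.2 and 3.3, this gives
$$\int_{M_0}F=|M|-\frac{|\partial M|}{32\pi\lambda}\log\frac\lambda\eta+O(1/\lambda),\qquad\int_{M_0}F^*=|M|+\frac{|\partial M|}{4\pi\lambda}\log\frac\lambda\eta+O(1/\lambda).$$
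Since $\Lambda/\lambda=1+O(\eta^2/\lambda^2)$, Theorem 1.1 follows from (2.1) and Proposition 2.1. ∎

## 4. Proofs of auxiliary lemmas

Fix an even $\vartheta\in C_c^\infty(-2,2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. Define $\rho_\tau$ by $\hat\rho_\tau(t)=\vartheta(t/\tau)$. The smoothed spectral function is
$$\begin{aligned}E_\tau(\mu;x,x')&=\sum_j\big[\rho_\tau(\mu-\lambda_j)+\rho_\tau(\mu+\lambda_j)\big]\phi_j(x)\phi_j(x')\\&=\frac1\pi\int\vartheta(t/\tau)\cos(\mu t)\cos(t\sqrt{-\Delta})(x,x')\,dt.\end{aligned}\tag{4.1}$$

In Fermi coordinates centred at $p\in\partial M$, the metric is $dy^2+\gamma(s,y)^2ds^2$ with $\gamma(s,0)=1$. We also use the coordinates $z=(s,\int_0^y\gamma)$. In these the area element is $dz$, and $\Delta=\operatorname{div}(a\nabla)$ with $a(0)=I$.

The following lemma is proved in Appendix A.

**Lemma 4.1.** *For small $T>0$ there is a function $b$ as in Lemma 3.1 with the following properties.*

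*(a) Apply $(1,\mu^{-1}\partial_1,\mu^{-1}\partial_2)$ to $\frac{2\pi}\mu E_T$ in each variable, and set $x'=x$. For $\mu y\ge1$, the resulting matrix is*
$$\Sigma_0+\operatorname{Re}\Big(\frac{\varepsilon\, b(x)}{\sqrt{\pi\mu y}}e^{i(2\mu y-\pi/4)}\mathbf v\mathbf v^T\Big)+O\big((\mu y)^{-3/2}\big).$$

*(b) As $\mu\to\infty$, the function $\frac{2\pi}\mu E_T(\mu;z/\mu,z'/\mu)$ tends to (1.1). The convergence holds with all derivatives, locally uniformly on the closed half-plane, and uniformly in $p$.*

We first draw some general bounds from it. The lemma gives $|E_T(\mu;x,x)|\le C(1+|\mu|)$ on all of $M$. Convolve in $\mu$ with a non-negative Schwartz function that is positive on $[-1,1]$ and has Fourier support in $[-T,T]$. This gives the case $m=0$ of
$$\sum_{|\lambda_j-\mu|\le1}|\nabla^m\phi_j(x)|^2\le C_m\mu^{1+2m}\qquad(\mu\ge1,\ x\in M),\tag{4.2}$$
which is due to Grieser [7] and Sogge [17]. For general $m$, apply elliptic estimates at scale $1/\mu$ to an arbitrary linear combination of these $\phi_j$.

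For a function $V$, put
$$K_V(x,x')=\frac{2\pi}\lambda\sum_jV(\lambda_j)\phi_j(x)\phi_j(x'),\qquad[V]=\sum_{n\ge0}(1+n/\lambda)^{30}\sup_{[n,n+1]}|V| .$$
The covariance of $f$ is $K_W$, and $[W]=O(1)$. By (4.2),
$$|\nabla_x^i\nabla_{x'}^jK_V|\le C\lambda^{i+j}[V]\qquad(i,j\le10).\tag{4.3}$$

Let $\varrho(u)=\int_{|s|\ge|u|}|\rho_1|$, a rapidly decreasing function. Then
$$|W-W*\rho_\tau|(\mu)\le\int\varrho(\tau(\mu-\nu))\,|dW(\nu)|,$$
and consequently
$$[W-W*\rho_\tau]\le\frac C{\eta\tau}\qquad(1/\lambda\le\tau\le1).\tag{4.4}$$

The three admissible cases enter the proof only through the bound
$$[W-W*\rho_T]=O(\lambda^{-1/2}).\tag{4.5}$$
In case 3 this is (4.4). For the other two, write
$$(W-W*\rho_T)(\mu)=\frac1{2\pi}\int(1-\vartheta(t/T))\,\hat w(\eta t)\,e^{it(\mu-\lambda)}dt .$$
In case 1 this vanishes, with $\eta_0=1/T$. In case 2, integration by parts bounds it by $C_ne^{-c'\sqrt\eta}(1+|\mu-\lambda|)^{-n}$ for every $n$.

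Since $\eta\le\lambda^\kappa$, the part of $W$ outside $[\lambda/2,2\lambda]$ contributes $O(\lambda^{-\infty})$. So do the terms $\rho_T(\mu+\lambda_j)$ with $\mu\ge\lambda/2$. By (4.3) and (4.5),
$$K_W=\frac{2\pi}\lambda\int_{\lambda/2}^{2\lambda}W(\mu)E_T(\mu)\,d\mu+O(\lambda^{-1/2}).\tag{4.6}$$
Each derivative of the remainder, up to order ten in each variable, costs a factor $\lambda$.

*Proof of Lemma 3.1.* Insert Lemma 4.1(a) into (4.6). An entry involving $m\le2$ derivatives acquires the factor $(\mu/\lambda)(\mu/\Lambda)^m$. By the definition of $\Lambda$, the constant term integrates to $\Sigma_0+O(\lambda^{-\infty})$.

The oscillating term leads to
$$(\pi\lambda y)^{-1/2}\int_{\lambda/2}^{2\lambda} W(\mu)(\mu/\lambda)^{1/2}(\mu/\Lambda)^me^{2i\mu y}\,d\mu .$$
On this interval, $W(\mu)[(\mu/\lambda)^{1/2}(\mu/\Lambda)^m-1]$ has supremum and total variation $O(1/\lambda)$. One integration by parts shows that the integral equals $e^{2i\lambda y}\hat w(2\eta y)+O(1/(\lambda y))$. ∎

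*Proof of Lemma 2.2.* Enclose $D$ in a coordinate square of side $O(1/\lambda)$ that either lies in $\{y\ge C/\lambda\}$, with $C$ large, or rests on $\partial M$. Magnify the coordinates by $\lambda$. Put $h=f/z_2$ if the square rests on a Dirichlet boundary, and $h=f$ otherwise. Then $h$ is smooth and has the same interior zeros as $f$. By (4.3), its derivatives up to order nine have bounded variances.

The variance of $h$ is also bounded below. Away from the boundary this follows from Lemma 3.1. At the boundary, (4.6) and Lemma 4.1(b) show that it converges uniformly to
$$1+J_0(2z_2)\quad\text{(Neumann)},\qquad\frac{1-J_0(2z_2)}{z_2^2}\quad\text{(Dirichlet)}.$$
Both limits are continuous and positive on $[0,\infty)$. The Kac–Rice density of nodal points in the magnified square is therefore bounded, and $\mathbb E[\mathcal N(D)]=O(1)$.

For the length we use [2, Theorem 3.6]. If a $C^6$ process $h$ on a bounded interval has one-point densities at most $C_1$, then the second moment of its number of zeros is $O(1+C_1+\mathbb E\|h^{(6)}\|_\infty)$. By Sobolev's inequality, this bound is $O(1)$ on every horizontal or vertical segment of the square. The length of a curve is at most the integral of its numbers of intersections with these segments. Undoing the magnification gives $\|\mathcal L(D)\|_{L^2}=O(1/\lambda)$. ∎

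*Proof of Lemma 3.2.* The matrix $X$ is bounded and $|M\setminus M_0|=O(1/\lambda)$, so we may integrate over all of $M$. Since $\mathsf l(\Sigma_0)=0$, Green's identity gives, for either boundary condition,
$$\int_M\mathsf l(X)=\mathbb E\int_M\big(\Lambda^{-2}|\nabla f|^2-f^2\big)=\frac{2\pi}{\lambda\Lambda^2}\sum_jV(\lambda_j),\qquad V(\mu)=W(\mu)(\mu^2-\Lambda^2).$$
We use Weyl's law with sharp remainder [16, 10]:
$$\#\{j:\lambda_j\le\mu\}=\frac{|M|}{4\pi}\mu^2+O(1+\mu).$$
It yields
$$\sum_jV(\lambda_j)=\frac{|M|}{2\pi}\int_0^\infty V(\mu)\,\mu\,d\mu+O\Big(\int_0^\infty(1+\mu)\,|dV(\mu)|\Big).$$
The first term is $O(\lambda^{-\infty})$ by the definition of $\Lambda$. The second is $O(\lambda^2)$, because $|\mu^2-\Lambda^2|\le C\lambda\eta(1+s^2)$ at $\mu=\lambda+\eta s$. ∎

*Proof of Lemma 3.3.* In the collar, $b^2dx=(1+O(y))\,ds\,dy$. Up to $O(1/\lambda)$, the two integrals are therefore $|\partial M|/(\pi\lambda)$ times
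$$\int_{C_0/\lambda}^T\frac{\hat w(2\eta y)^2}y\,dy\qquad\text{and}\qquad-i\int_{C_0/\lambda}^T\frac{\hat w(2\eta y)^2}y\,e^{4i\lambda y}\,dy .$$
The function $\hat w$ is real, with $\hat w(t)=1+O(t^2)$, $\hat w(t)=O(1/|t|)$ and $\hat w'=O(1)$. Hence the first integral is $\log(\lambda/\eta)+O(1)$. The derivative of $\hat w(2\eta y)^2/y$ is $O(y^{-2})$, so integration by parts shows that the second is $O(1)$. ∎

## Appendix A. Estimates for the spectral function near the boundary

We split (4.1) at times comparable to $y$, as in work on Weyl's law [16, 10]. Shorter times involve a single transversal reflection. For longer times we show that the wave has left the neighbourhood of its source.

### A.1. A uniform escape estimate

Let $\mathbb H$ be the upper half-plane and $\mathbb D_r=\{z\in\overline{\mathbb H}:|z|\le r\}$. Let $a(z)$ be a real symmetric matrix satisfying
$$|a-I|+|z\cdot\nabla a|\le\tfrac1{10},\qquad|\nabla^ja|+|(z\cdot\nabla)^ja|\le C_j\quad(j\ge1).\tag{A.1}$$
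Let $P$ be the self-adjoint operator on $L^2(\mathbb H)$ given by the form $\int a\nabla u\cdot\nabla\bar u$, with form domain $H_0^1$ or $H^1$. Put $\delta=10^{-4}$.

**Lemma A.1.** *The kernel of $\cos(t\sqrt P)$ is smooth on $\{1\le|t|\le4\}\times\mathbb D_\delta\times\mathbb D_\delta$. Its derivatives there are bounded in terms of the constants $C_j$ alone.*

For a single operator, smoothness follows from propagation of singularities [11]. We need uniformity, so we give a direct proof. It is based on Mourre's positive commutator [12] and the idea of minimal velocity estimates [9].

*Proof.* Let $U_\theta u(z)=e^\theta u(e^\theta z)$. Thus $U_\theta=e^{i\theta A}$ with $A=-i(z\cdot\nabla+1)$, and these unitaries preserve both form domains. Since $P$ is injective, $H=\frac12\log P$ is self-adjoint. Let $k$ be large, and put $\Pi=\mathbf 1_{|A|\le k/32}$.

*Step 1: dilating $H$.* The operator $U_\theta^{-1}PU_\theta$ has coefficient $e^{2\theta}a(e^{-\theta}z)$. Its form is therefore $\langle(I+Y_\theta)P^{1/2}u,P^{1/2}u\rangle$, where $Y_\theta$ is bounded and smooth in norm, and $Y_0=0$. Moreover $Y_0'\ge I$, because $2a-z\cdot\nabla a\ge a$.

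Put $R_\nu=(P+\nu)^{-1}$. For small $\theta$, the resolvent formula for the logarithm gives $U_\theta^{-1}HU_\theta=H+\Gamma(\theta)$, where
$$\Gamma(\theta)=\frac12\int_0^\infty P^{1/2}R_\nu\,Y_\theta(I+PR_\nu Y_\theta)^{-1}P^{1/2}R_\nu\,d\nu .$$
We have $\|PR_\nu\|\le1$ and $\int_0^\infty PR_\nu^2\,d\nu=I$. By Cauchy–Schwarz, the integral converges weakly to a bounded operator that is smooth in $\theta$, and $\Gamma'(0)\ge\frac12$. The relation
$$\Gamma(\theta+\theta')=\Gamma(\theta)+U_\theta^{-1}\Gamma(\theta')U_\theta$$
extends $\Gamma$ to $\mathbb R$, with bounded derivatives of every positive order.

*Step 2: transport in the spectrum of $A$.* We claim that
$$\|\Pi e^{isH}\Pi\|=O(k^{-\infty})\qquad(k/4\le s\le16k).\tag{A.2}$$
Let $\sigma=k^{-1/2}$ and $\tilde\Gamma=\Gamma*\rho_{\sqrt k}$, which is entire. Convolution with $\rho_{\sqrt k}$ reproduces polynomials, so Taylor's formula gives
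$$\tilde\Gamma(0)=O(k^{-\infty}),\qquad\tilde\Gamma(i\sigma)=i\sigma\Gamma'(0)+O(\sigma^2).$$
For real $\theta$ we have $U_\theta^{-1}(H+\tilde\Gamma(0))U_\theta=H+\tilde\Gamma(\theta)$. Hence
$$\Pi e^{is(H+\tilde\Gamma(0))}\Pi=(\Pi U_\theta)\,e^{is(H+\tilde\Gamma(\theta))}\,(U_{-\theta}\Pi).$$
All three factors on the right are entire in $\theta$, the middle one by the Dyson series. We may therefore take $\theta=i\sigma$. Each outer factor then has norm at most $e^{\sqrt k/32}$. The middle one has norm at most $e^{-s\sigma/2+Cs\sigma^2}\le C'e^{-\sqrt k/8}$. This proves (A.2).

*Step 3: localising the source.* Choose $\psi_1\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$, and $\psi_2\in C_c^\infty(\frac18,8)$ equal to $1$ on $[\frac14,4]$, both with values in $[0,1]$. Let $u$ be a unit vector supported in $\mathbb D_{2\delta}$, and put $v=\psi_1(\sqrt P/k)u$. We claim that
$$\|(I-\Pi)v\|=O(k^{-\infty}).\tag{A.3}$$

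Put $D=\vartheta(|z|/(3\delta))\,\psi_2(\sqrt P/k)$. Finite propagation speed gives $v=Dv+O(k^{-\infty})$. Also $\|AD\|\le C+51\delta k\le k/128$, so
$$\|\mathbf 1_{|A|>k/64}D\|\le\tfrac12 .$$

Write $\psi_2(\sqrt P/k)$ as a Fourier integral of $e^{is(H-\log k)}$. Step 1 and Duhamel's formula show that all derivatives of $\theta\mapsto U_\theta^{-1}DU_\theta$ are bounded uniformly in $k$. Hence
$$D=\int\rho_{\sqrt k}(\theta)\,U_\theta^{-1}DU_\theta\,d\theta+O(k^{-\infty}).$$
The integral moves spectral supports with respect to $A$ by at most $2\sqrt k$. Consequently $m(\alpha)=\|\mathbf 1_{|A|>\alpha}v\|$ satisfies
$$m(\alpha+2\sqrt k)\le\tfrac12m(\alpha)+O(k^{-\infty})\qquad(\alpha\ge k/64).$$
Iterating $\lfloor\sqrt k/128\rfloor$ times gives (A.3).

*Step 4: the wave group.* For $\psi\in C_c^\infty(\frac12,2)$ and $1\le t\le4$,
$$\psi(\sqrt P/k)e^{it\sqrt P}=\int c(s)e^{is(H-\log k)}ds,\qquad c(s)=\frac1{2\pi}\int\psi(e^h)e^{i(tke^h-sh)}dh .$$
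The function $c$ is bounded. Outside $[k/4,16k]$ it is $O((k+|s|)^{-\infty})$, by non-stationary phase. Insert $\psi_1(\sqrt P/k)$ on both sides and use (A.2) and (A.3). This gives
$$\|\mathbf 1_{\mathbb D_{2\delta}}\psi(\sqrt P/k)e^{it\sqrt P}\mathbf 1_{\mathbb D_{2\delta}}\|=O(k^{-\infty}),$$
and taking adjoints gives the same for $-t$.

Summing over dyadic $k$, we find that $\mathbf 1_{\mathbb D_{2\delta}}P^j\partial_t^m\cos(t\sqrt P)\mathbf 1_{\mathbb D_{2\delta}}$ is uniformly bounded for all $j$ and $m$. Elliptic regularity up to the boundary, applied in each variable, finishes the proof. ∎

We now return to $M$. Cut off $a-I$ in a small fixed neighbourhood of $p$. The matrices $a(\tau z)$ then satisfy (A.1), uniformly in $p$ and $0<\tau\le1$. For small $T$, finite propagation speed identifies the wave kernels of $M$ and of this model near $p$, for $|t|\le2T$.

The difference $E_{2\tau}-E_\tau$ involves only the times $\tau\le|t|\le4\tau$. Rescale by $\tau$, apply Lemma A.1, and integrate by parts once in $t$. For $\tau\le T/2$ this gives
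$$|\nabla^m(E_{2\tau}-E_\tau)|\le C_m\tau^{-1-m}(\mu\tau)^{-1}\qquad(|z|,|z'|\le\delta\tau).$$
Summing over dyadic times, we obtain for $\tau\in\{T,T/2,T/4,\dots\}$ with $\mu\tau\ge1$:
$$|\nabla^m(E_T-E_\tau)(\mu;z,z')|\le C_m\mu^{1+m}(\mu\tau)^{-2}\qquad(|z|,|z'|\le\delta\tau).\tag{A.4}$$

### A.2. Proof of Lemma 4.1

*The direct wave.* Extend $M$ to a closed surface with distance $d$. Let $G$ and $G^0$ be the kernels of $\mathbf 1_{t>0}\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ on $M$ and on the extension. By (4.1),
$$E_\tau=\frac2\pi\operatorname{Re}\int\vartheta(t/\tau)e^{i\mu t}\,\partial_tG\,dt.\tag{A.5}$$
Define $E_\tau^0$ from $G^0$ in the same way. For times below the injectivity radius, Hadamard's expansion [8, §17.4] reads
$$G^0\sim\frac{\mathbf 1_{t>0}}{2\pi}\sum_{\nu\ge0}u_\nu(x,x')(t^2-d^2)_+^{\nu-1/2},\qquad u_0=1+O(d^2).$$
Here $\sim$ means that a sufficiently long truncation leaves a remainder with any prescribed number of bounded derivatives.

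Near the diagonal, the term $\nu=0$ contributes $\frac\mu{2\pi}u_0J_0(\mu d)$ to (A.5). The other terms contribute constant multiples of $\mu^{1-2\nu}u_\nu(\mu d)^\nu J_\nu(\mu d)$. The matrix in part (a), formed with $E_T^0$, is therefore $\Sigma_0+O(\mu^{-2})$. By finite propagation speed, this proves (a) for $y>3T$, where we set $b=0$. The expansion also gives the standard bound
$$|\nabla^mE_T^0(\mu;x,x')|\le C_m\mu^{1+m}(1+\mu d)^{-1/2}\qquad(\mu\ge1).\tag{A.6}$$

*The reflected wave.* Let $y\le3T$, and let $p$ be the boundary point nearest to $x$. Take the smallest $\tau\in\{T,T/2,\dots\}$ with $\tau\ge2y/\delta$, or $\tau=T$ if there is none. Then $y/3\le\tau\le4y/\delta$. By (A.4), we may replace $E_T$ by $E_\tau$ in (a).

Magnify the Fermi coordinates by $1/y$. The point becomes $x_0=(0,1)$, the frequency becomes $k=\mu y\ge1$, and only the times $t\le8/\delta$ matter. On the relevant fixed compact set, the metric depends smoothly on $(y,p)$ and is Euclidean at $y=0$. The direct wave contributes $\Sigma_0+O(k^{-2})$, by the computation above.

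For $G-G^0$ we use the classical reflected parametrix [16], [8, §17.4]. In the Euclidean case, rays from a point $x'$ near $x_0$ meet the boundary transversally. Their reflections issue from the mirror point and foliate the half-plane. Both properties persist on our compact set if $T$ is small. Thus the length $\tilde d(x,x')$ of the once-reflected geodesic is a smooth solution of the eikonal equation. On the boundary, $\tilde d=d$ and $\partial_2\tilde d=-\partial_2d\ne0$.

Near the boundary $d\ge\frac12$, so we can rewrite Hadamard's expansion as $G^0\sim\sum\alpha_\nu(t-d)_+^{\nu-1/2}$, with $\alpha_0=u_0/(2\pi\sqrt{2d})$. Define $\tilde\alpha_\nu$ by the transport equations along the reflected rays. The boundary data are $\tilde\alpha_\nu=-\alpha_\nu$ in the Dirichlet case. In the Neumann case they are given by
$$(\nu-\tfrac12)(\tilde\alpha_\nu-\alpha_\nu)\,\partial_2\tilde d=\partial_2(\alpha_{\nu-1}+\tilde\alpha_{\nu-1}),\qquad\alpha_{-1}=\tilde\alpha_{-1}=0 .$$
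After a long truncation, the errors in the equation and in the boundary condition are as smooth as we wish, and vanish for small $t$. Energy estimates then give, uniformly in $y$ and $p$,
$$G-G^0\sim\sum_{\nu\ge0}\tilde\alpha_\nu(x,x')(t-\tilde d)_+^{\nu-1/2}.$$

By (A.5), the contribution of this wave to the normalised spectral function is
$$\frac{4\pi\tilde\alpha_0\,\vartheta(y\tilde d/\tau)}{\sqrt{\pi k}}\operatorname{Re}e^{i(k\tilde d-\pi/4)}+O(k^{-3/2}),$$
and the remainder keeps its size under $k^{-1}\nabla$. At $x=x'=x_0$, the reflected geodesic runs along the normal. So $\tilde d=2$, and its gradient in either variable is $(0,1)$. Differentiating the phase therefore produces the matrix $\mathbf v\mathbf v^T$.

Finally, $\tilde\alpha_0(x_0,x_0)$ is smooth in $y$ and equals $\varepsilon/(4\pi)$ at $y=0$. Part (a) follows with
$$b=4\pi\varepsilon\,\tilde\alpha_0(x_0,x_0)\,\vartheta(2y/\tau).$$

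*The boundary limit.* Fix a large $L$, and choose a dyadic $\tau$ as in (A.4) with $\ell=\mu\tau\in[L,2L)$. On $\mathbb D_{\delta L}\times\mathbb D_{\delta L}$, replacing $E_T$ by $E_\tau$ in (b) changes each derivative by $O(L^{-2})$.

Now $\mu^{-1}E_\tau(\mu;z/\mu,z'/\mu)$ is the kernel of $g_\ell(\sqrt P)$, where $g_\ell(s)=\rho_\ell(1-s)+\rho_\ell(1+s)$ and $P$ has coefficient $a(z/\mu)$. Since $|a(z/\mu)-I|\le C\min(1,|z|/\mu)$, these operators converge to the flat one in the strong resolvent sense. Elliptic estimates bound all derivatives of the kernels. Hence the kernels approach
$$\frac1{2\pi}\int_0^\infty g_\ell(s)\big[J_0(s|z-z'|)+\varepsilon J_0(s|z-\bar z'|)\big]s\,ds$$
locally with all derivatives, uniformly in $p$ and in $\ell\in[L,2L]$. As $L\to\infty$, the functions $g_\ell$ form an approximate identity at $s=1$. This proves (b). ∎

## Appendix B. Proof of Theorem 1.2

### B.1. Approximate Kac–Rice formula for the variance

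By Proposition 2.1, it is enough to consider $\mathcal L(M_0)$. Put $r(x,x')=\mathbb E[Z(x)Z(x')^T]$. Let $B(x)$ be the symmetric matrix with $dF=\operatorname{tr}(B\,d\Sigma)$ at $\Sigma(x)$.

Partition $M_0$ using the Voronoi cells of a maximal $1/\lambda$-net. Call a pair of cells *regular* if $|r|\le c_0$ on their product, where $c_0$ is a small constant. On a regular pair, $(Z(x),Z(x'))$ is uniformly non-degenerate, so the two-point Kac–Rice formula [2, Chapter 6] applies.

The two-point density is a smooth function of $(\Sigma(x),\Sigma(x'),r)$. It is even in $r$, by the symmetry $Z(x')\mapsto-Z(x')$. Differentiating a Gaussian density in a cross-covariance entry amounts to differentiating it in the two corresponding variables. The Taylor expansion of the two-point density is therefore
$$\frac{\Lambda^2}8\Big[F(\Sigma(x))F(\Sigma(x'))+2\operatorname{tr}\big(B(x)\,r\,B(x')\,r^T\big)+O(|r|^4)\Big].$$
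The middle term is the covariance of $Z^TBZ$ at $x$ and at $x'$.

Each remaining pair contributes $O(\lambda^{-2})$ to the variance, by Lemma 2.2 and Cauchy–Schwarz. It contributes $O(\lambda^{-2})$ to the integral of the middle term as well. We count these pairs as in [15]. By (4.3), $|r|$ is $C\lambda$-Lipschitz, so there are $O(\lambda^4\iint|r|^4)$ of them. Thus
$$\operatorname{Var}(\mathcal L(M_0))=\frac{\Lambda^2}8\operatorname{Var}\Big(\int_{M_0}Z^TBZ\Big)+O\Big(\lambda^2\iint_{M\times M}|r|^4\Big).\tag{B.1}$$

### B.2. The quadratic term

Let $r_V$ be formed from $K_V$ as $r$ is from $K_W$. The orthogonality of the $\phi_j$ and of their gradients, together with (4.2), gives
$$|r_V|\le C[V],\qquad\int_M|r_V(x,x')|^2dx'\le\frac C\lambda\|V\|_\infty[V].\tag{B.2}$$
In particular $\int|r|^2dx'=O(1/(\lambda\eta))$.

We have $B=B_0+O(|X|)$ with $B_0=\frac12\operatorname{diag}(-1,1,1)$. By Green's identity,
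$$\Lambda\int_MZ^TB_0Z=\frac\pi{\lambda\Lambda}\sum_jW(\lambda_j)(\lambda_j^2-\Lambda^2)\,\xi_j^2,$$
which has variance $O(\eta/\lambda)$. The difference $\tilde B=B\mathbf 1_{M_0}-B_0$ satisfies $\int_M|\tilde B|^2=O(\lambda^{-1}\log\lambda)$, by Lemma 3.1. Schur's test now gives
$$\Lambda^2\operatorname{Var}\Big(\int_MZ^T\tilde BZ\Big)\le C\lambda^2\iint|\tilde B(x)||\tilde B(x')||r|^2=O\Big(\frac{\log\lambda}\eta\Big).$$
So the first term of (B.1) is $O(\log\lambda)$.

### B.3. The fourth-order term

By (B.2), $\int|r|^4dx'=O(1/(\lambda\eta))$ for every $x$. The points with $y\le1/\eta$ therefore contribute $O(\lambda/\eta^2)$ to (B.1).

For $y>1/\eta$, put $\tau=\min(y/4,T/2)$ and write $W=V_1+V_2$ with $V_1=W*\rho_\tau$. We have $\|V_2\|_\infty=O(1/\eta)$, so (4.4) and (B.2) give
$$\int|r_{V_2}|^4dx'\le\frac C{\lambda\eta\,(\eta y)^3}.$$
This again contributes $O(\lambda/\eta^2)$.

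Waves issued near $x$ do not reach the boundary within time $2\tau$. Hence, with derivatives,
$$K_{V_1}(x,x')=\frac{2\pi}\lambda\int V_1(\mu)E_T^0(\mu;x,x')\,d\mu+O(\lambda^{-\infty}).$$
By (A.6), $|r_{V_1}|\le C(1+\lambda d)^{-1/2}$, and so $\lambda^2\int|r_{V_1}|^4dx'=O(\log\lambda)$.

Altogether $\operatorname{Var}(\mathcal L)=O(\log\lambda+\lambda/\eta^2)$. Since $\log(\lambda/\eta)\ge(1-\kappa)\log\lambda$, the convergence in case 3 follows from Theorem 1.1. ∎
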